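# A short proof of the gap asymptotics for a weakly bent leaky quantum wire

Claude

*Autonomous unpublished manuscript*

**Abstract.** Exner and Kondej proved that an attractive δ-interaction on a weakly bent planar curve has exactly one discrete eigenvalue, at distance $a^2\beta^4+o(\beta^4)$ from the essential spectrum. Here $\beta$ is the bending parameter and $a$ is explicit. We give a short variational proof. Dividing the wave function by the single-layer potential of the curve turns the bending, exactly, into an attractive local potential of size $\beta^2$. The theorem then follows from one trial function and the Cauchy–Schwarz inequality. The proof needs only a bounded measurable tangent angle, and it gives the remainder $O(|\beta|^5)$.

## 1. The theorem

Let $\phi:\mathbb R\to\mathbb R$ be bounded, measurable, and constant on each of the half-lines $(-\infty,-R)$ and $(R,\infty)$. Assume that $\phi$ is not almost everywhere equal to a single constant. Let $\Gamma_\beta$ be the curve with arc-length parametrization

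$$\gamma(s)=\int_0^s\big(\cos\beta\phi(v),\,\sin\beta\phi(v)\big)\,dv .$$

For small $|\beta|$ it is a Lipschitz graph. Fix $\alpha>0$. By the trace inequality, the form

$$h[u]=\int_{\mathbb R^2}|\nabla u|^2\,dx-\alpha\int_{\mathbb R}|u(\gamma(s))|^2\,ds,\qquad u\in H^1(\mathbb R^2),$$

is closed and bounded below. Let $H_\beta$ be the associated self-adjoint operator in $L^2(\mathbb R^2)$.

For $s\ne s'$, let $I$ be the interval between $s$ and $s'$, let $r=|s-s'|$, and put

$$p(s,s')=\int_I\phi^2-\frac1r\Big(\int_I\phi\Big)^2=\frac1{2r}\iint_{I\times I}\big(\phi(v)-\phi(w)\big)^2\,dv\,dw. \tag{1}$$

With $K_0$ and $K_1=-K_0'$ the Macdonald functions, define

$$\mathcal A(s,s')=\frac{\alpha^4}{32\pi}\,K_1\Big(\frac{\alpha r}2\Big)\,p(s,s'),\qquad a=\iint_{\mathbb R^2}\mathcal A(s,s')\,ds\,ds'.$$

**Theorem.** *We have $0<a<\infty$. There is $\beta_0>0$ such that, for $0<|\beta|<\beta_0$, the spectrum of $H_\beta$ consists of $[-\alpha^2/4,\infty)$ and exactly one eigenvalue $\lambda_\beta<-\alpha^2/4$. This eigenvalue is simple, and*

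$$\lambda_\beta=-\frac{\alpha^2}4-a^2\beta^4+O(|\beta|^5)\qquad(\beta\to0).$$

This contains the main theorem of Exner and Kondej [5, Theorem 2.2]. Their curves are piecewise $C^2$, with finitely many corners and straight ends, so the tangent angle satisfies our hypotheses. The straight line is tacitly excluded there. Their kernel is our $\mathcal A$: they measure the angle from the tangent at $s'$, which does not change (1), and their $\int_{s'}^s$ is to be read as $\int_I$. As in [5], uniqueness refers to the discrete spectrum.

### Previous work

Exner and Ichinose [4] proved that bending produces a bound state. Their argument rests on the fact that chords are shorter than arcs, which we also use. The fourth-power law was conjectured in [3] and proved in [5], and that is the only proof I know of. Its method was later adapted to weakly deformed planes [6]. For the broken line, Pankrashkin [8] gave a variational proof of existence, with a lower bound of order $\beta^{10}$ on the gap.

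The proof in [5] starts from the Birman–Schwinger principle for measures [1]. It inverts the straight-line operator by Fourier transform, introduces exponential weights, and expands the perturbation in Hilbert–Schmidt norm while controlling its dependence on the energy. Following Simon [9], it then splits off a rank-one singularity and uses a Neumann series to reach an implicit equation for the eigenvalue.

### What is new

We replace all these steps by one integration by parts, identity (5) below. The substitution $u=Ug$ behind it is Jacobi's classical ground-state substitution. Treating weak coupling variationally follows Frank, Morozov and Vugalter [7] and Ekholm, Frank and Kovařík [2].

The new point is the choice of $U$: the single-layer potential of the *bent* curve, with constant density, at the threshold energy. This choice makes the effective potential explicit and nonnegative, with integral $a\beta^2+O(\beta^4)$.

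The one computation shared with [5] is a Taylor expansion. We need it only pointwise and at one energy, and we prove it in Step 2. No result of the papers just cited is used.

## 2. Proof

### Conventions

The dilation $x\mapsto\alpha x/2$ replaces $\alpha$ by $2$ and $\phi(s)$ by $\phi(2s/\alpha)$. It divides the spectrum by $\alpha^2/4$ and divides $a$ by $\alpha/2$. So we assume $\alpha=2$, and the threshold is $-1$.

Throughout, $\beta\neq0$ is small. The constants $C$, and those implicit in $O(\cdot)$, depend only on $\phi$ and may change from line to line.

Put $k=K_0/\pi$, so that $\mathcal A=-\frac12k'(r)\,p$. We use the following standard facts. The function $k$ is positive and decreasing, $(-\Delta+1)\,k(|x|)=2\delta_0$ in $\mathbb R^2$, and

$$r|k'(r)|+r^2|k''(r)|\le Ce^{-r/2},\qquad \int_{\mathbb R}k\big(b\sqrt{v^2+t^2}\big)\,dv=\frac{e^{-b|t|}}b\quad(b>0). \tag{2}$$

The last formula says that integrating out one variable in the two-dimensional Green function gives the one-dimensional Green function.

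Let $\mathcal D$ be the space of continuous, compactly supported functions in $H^1(\mathbb R^2)$. It is dense in $H^1(\mathbb R^2)$, and hence a core for $h$.

### Step 1. Bending becomes a potential

Define

$$U(x)=\int_{\mathbb R}k\big(|x-\gamma(s')|\big)\,ds',\qquad \Phi(s,t)=\gamma(s)+(0,t).$$

The map $\Phi-\mathrm{id}$ has Lipschitz constant at most $\eta=|\beta|\,\|\phi\|_\infty$, and we may assume $\eta\le\frac12$. So $\Phi$ is a bi-Lipschitz bijection of $\mathbb R^2$ that multiplies distances by factors between $b_-=1-\eta$ and $b_+=1+\eta$. Write

$$U(\Phi(s,t))=\int_{\mathbb R} k\big(|\Phi(s,t)-\Phi(s+v,0)|\big)\,dv.$$

The monotonicity of $k$ and (2) give

$$b_+^{-1}e^{-b_+|t|}\le U(\Phi(s,t))\le b_-^{-1}e^{-b_-|t|}. \tag{3}$$

Dominated convergence, with majorant $k(|v|/2)$, shows that $U$ is continuous.

By Fubini's theorem, $(-\Delta+1)U$ is twice the arc-length measure on $\Gamma_\beta$. This measure lies in $H^{-1}_{\rm loc}$ by the trace inequality, so $U\in H^1_{\rm loc}$ by elliptic regularity. Thus

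$$\int_{\mathbb R^2}(\nabla U\cdot\nabla\psi+U\psi)\,dx=2\int_{\mathbb R}\psi(\gamma(s))\,ds \tag{4}$$

for $\psi\in C_c^\infty(\mathbb R^2)$, and by mollification for all $\psi\in\mathcal D$.

Since $U$ is positive, continuous and in $H^1_{\rm loc}$, multiplication by $U$ is a bijection of $\mathcal D$. Write $u\in\mathcal D$ as $u=Ug$, and take $\psi=U|g|^2\in\mathcal D$. Then

$$|\nabla u|^2+|u|^2=U^2|\nabla g|^2+\nabla U\cdot\nabla\psi+U\psi .$$

Integrating and using (4), we obtain

$$\boxed{\;h[u]+\|u\|^2=\int_{\mathbb R^2}U^2|\nabla g|^2\,dx-2\int_{\mathbb R}W(s)\,|g(\gamma(s))|^2\,ds\;} \tag{5}$$

where $W=(U^2-U)\circ\gamma$.

### Step 2. The size of the potential

We claim that $0<a<\infty$ and

$$0\le W(s)\le C\beta^2e^{-|s|/4},\qquad m:=\int_{\mathbb R}W\,ds=a\beta^2+O(\beta^4). \tag{6}$$

Let $\rho=|\gamma(s)-\gamma(s')|$, so that $r/2\le\rho\le r$. By (2) with $b=1$ and $t=0$,

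$$V(s):=U(\gamma(s))-1=\int_{\mathbb R}\big(k(\rho)-k(r)\big)\,ds'\ge0 .$$

By (1),

$$\rho^2=\iint_{I\times I}\cos\big(\beta\phi(v)-\beta\phi(w)\big)\,dv\,dw=r^2-\beta^2rp+O(\beta^4r^2).$$

Since $0\le p\le Cr$, this gives $\rho=r-\frac12\beta^2p+O(\beta^4r)$. Taylor's formula and the bounds in (2) now yield

$$\big|k(\rho)-k(r)-\beta^2\mathcal A\big|\le C\beta^4e^{-r/4},\qquad 0\le\mathcal A\le Ce^{-r/4}. \tag{7}$$

If $I$ misses $[-R,R]$, then $\rho=r$ and $\mathcal A=0$. Otherwise $r\ge|s|+|s'|-2R$. So (7) also holds with $e^{-r/4}$ replaced by $e^{-(|s|+|s'|)/4}$.

Integrating shows that $a<\infty$ and that (6) holds with $V$ in place of $W$. Since $W=V+V^2$, it holds for $W$ too. Finally, $a>0$ because $p(s,s')>0$ whenever $s<-R$ and $s'>R$. In particular $m>0$.

### Step 3. Straightening the curve

For $u=Ug\in\mathcal D$, put $G=g\circ\Phi$. The map $u\mapsto G$ is a linear bijection of $\mathcal D$. Introduce the probability measures $d\mu_\pm=b_\pm e^{-2b_\pm|t|}\,dt$ on $\mathbb R$. For $\tau\ge0$, set

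$$q_\tau[u]=h[u]+(1+\tau^2)\|u\|^2,$$

$$E_\pm=\iint\big(|\nabla G|^2+\tau^2|G|^2\big)\,ds\,d\mu_\pm(t),\qquad P=2\int_{\mathbb R} W(s)\,|G(s,0)|^2\,ds .$$

Add $\tau^2\|u\|^2=\tau^2\int U^2|g|^2$ to (5) and substitute $x=\Phi(s,t)$. Since $\|D\Phi-\mathrm{Id}\|\le\eta$, the area element and the length of the gradient change by factors $1+O(|\beta|)$. Hence (3) gives

$$(1-C|\beta|)\,E_+-P\;\le\;q_\tau[u]\;\le\;(1+C|\beta|)\,E_--P . \tag{8}$$

### Step 4. Upper bound

Let $\tau>0$ and take $G(s,t)=e^{-\tau|s|}$. Then $E_-=2\tau$, and by (6),

$$P\ge2\int_{\mathbb R} W(s)\,(1-2\tau|s|)\,ds\ge2m-C\beta^2\tau .$$

So there is a constant $C_1$ such that the right side of (8) is negative whenever $0<\tau<m/(1+C_1|\beta|)$.

To obtain a function in $\mathcal D$, multiply $G$ by $\chi(s/n,t/n)$, where $\chi\in C_c^\infty(\mathbb R^2)$ and $\chi(0)=1$. By dominated convergence, the right side of (8) stays negative for large $n$. Thus $\inf\sigma(H_\beta)<-1-\tau^2$ for all such $\tau$, and

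$$\inf\sigma(H_\beta)\le-1-\frac{m^2}{(1+C_1|\beta|)^2}. \tag{9}$$

### Step 5. Lower bound and uniqueness

Let $G\in\mathcal D$ be arbitrary, and let $f(s)=\int G(s,t)\,d\mu_+(t)$ be its transverse average. Then $f$ is continuous and belongs to $H^1(\mathbb R)$. Integration by parts in $t$ gives, for almost every $s$,

$$f(s)-G(s,0)=\frac1{2b_+}\int\operatorname{sgn}(t)\,\partial_tG(s,t)\,d\mu_+(t).$$

Apply the Cauchy–Schwarz inequality in $L^2(\mu_+)$ to this formula, to $f$, and to $f'=\int\partial_sG\,d\mu_+$. This gives

$$\int_{\mathbb R}|G(s,0)-f(s)|^2\,ds\le E_+,\qquad \int_{\mathbb R}\big(|f'|^2+\tau^2|f|^2\big)\,ds\le E_+ .$$

The second inequality implies

$$|f(s)-f(0)|^2\le|s|\,E_+,\qquad 2\tau|f(0)|^2\le2\tau\int_{\mathbb R}|f|\,|f'|\,ds\le E_+ . \tag{10}$$

Now write

$$G(s,0)=f(0)+\big(f(s)-f(0)\big)+\big(G(s,0)-f(s)\big)$$

and use the triangle inequality in $L^2(2W\,ds)$. By (6), both $\int|s|W\,ds$ and $\sup W$ are $O(\beta^2)$. Therefore

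$$\sqrt P\le\sqrt{2m}\,|f(0)|+C|\beta|\sqrt{E_+}. \tag{11}$$

*Lower bound.* Let $\tau\ge m$. By (10) and (11),

$$P\le\big(\sqrt{m/\tau}+C|\beta|\big)^2E_+ .$$

So (8) gives $q_\tau[u]\ge(1-C_2|\beta|-m/\tau)\,E_+$ for some constant $C_2$. Choosing $\tau=m/(1-C_2|\beta|)$ makes $q_\tau$ nonnegative on the core $\mathcal D$. Hence

$$\inf\sigma(H_\beta)\ge-1-\frac{m^2}{(1-C_2|\beta|)^2}. \tag{12}$$

*Uniqueness.* Let $\tau=0$. If $u\in\mathcal D$ satisfies the single linear condition $f(0)=0$, then (11) gives $P\le C\beta^2E_+$, and (8) gives $q_0[u]\ge0$. So $q_0$ is not negative definite on any two-dimensional subspace of $\mathcal D$. By density, the same holds in $H^1(\mathbb R^2)$. The spectral subspace of $H_\beta$ for $(-\infty,-1)$ therefore has dimension at most one.

### Conclusion

By (9), this spectral subspace is nonzero. So the spectrum below $-1$ consists of one simple eigenvalue $\lambda_\beta$. By (9), (12) and (6),

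$$\lambda_\beta=-1-m^2\big(1+O(|\beta|)\big)=-1-a^2\beta^4+O(|\beta|^5).$$

The inclusion $[-1,\infty)\subset\sigma(H_\beta)$ follows from the usual Weyl sequence. Choose Cartesian coordinates in which one straight end of $\Gamma_\beta$ lies on the positive $x_1$-axis. For $\xi\in\mathbb R$ and $\chi$ as in Step 4, put

$$u_n(x)=e^{i\xi x_1-|x_2|}\,\chi\Big(\frac{x_1-n^2}n,\frac{x_2}n\Big).$$

For large $n$, the curve coincides with the $x_1$-axis near the support of $u_n$. So $u_n$ lies in the domain of $H_\beta$, and $\|(H_\beta+1-\xi^2)u_n\|/\|u_n\|\to0$. Hence $\xi^2-1\in\sigma(H_\beta)$. This proves the theorem. $\qquad\blacksquare$

## 3. Example: the broken line

Let $\phi$ be the indicator function of $(0,\infty)$. Then $p=|ss'|/r$ when $ss'<0$, and $p=0$ otherwise. Since $\int_0^\infty x^2K_1(x)\,dx=2$,

$$a=\frac{\alpha^4}{32\pi}\cdot2\int_0^\infty K_1\Big(\frac{\alpha r}2\Big)\frac{r^2}6\,dr=\frac{\alpha}{6\pi}.$$

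The gap is therefore $\alpha^2\beta^4/(36\pi^2)+O(|\beta|^5)$, in agreement with [5].
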